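\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{\mathrm{rev}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Topt}{T^*_{\mathrm{unfair}}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}

\title{Fair Hierarchical Clustering by Pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical clustering is fair if no protected group is over-represented in
any of its non-singleton clusters. Ahmadian et al.\ showed, through an intricate
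construction, that with two equally represented groups there is a fair
$O(n^{5/6}\log^{5/4}n)$-approximation for Dasgupta's cost.

We prove their theorem with a three-step recursion and the pigeonhole principle.
The argument gives more: any tree can be made exactly fair while its cost grows
by a factor of at most $\sqrt{2n}$, and this factor is optimal up to
$O(\log n)$. We also give short proofs of their guarantees for the revenue and
value objectives.
\end{abstract}

\section{Introduction}

When decisions about people are made one cluster at a time, the make-up of the
clusters determines how those decisions fall on different groups. This concern
has produced a large literature on clustering under representation constraints.
In \emph{hierarchical} clustering the output is a tree of nested clusters, and a
user may cut it at any resolution, so the constraint has to hold at all
resolutions together.

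Ahmadian et al.~\cite{fhc} formalized this problem and gave approximation
algorithms for three objectives: revenue, value, and cost. Their theorem on cost
is by far the hardest of the three, and it is the main theorem addressed here.
Its proof~\cite[Appendix~E]{fhc} has seven stages. These include building a
red--blue matching and a forest on the clusters, breaking matches to free
points, and choosing the points to relocate with a minimum bisection algorithm.

\para{Our contributions}
We replace that proof by one observation. Suppose a family of sets, each of size
at most $m$, has as many red points as blue points in total. If there are more
than $2m$ sets, then the family divides into two balanced subfamilies
\emph{without breaking any set}. So we need to break a cluster of size $m$ of an
unfair tree only after confining it to a fair cluster of size at most $2m^2$.
Since $\min\{n,2m^2\}\le\sqrt{2n}\,m$, the cost grows by a factor of at most
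$\sqrt{2n}$.

This implies the cost theorem of~\cite{fhc} for every choice of its parameters,
and improves the resulting ratio from $O(n^{5/6}\log^{5/4}n)$ to
$O(\sqrt{n\log n})$. The whole proof is in Section~\ref{sec:cost}, which does
not depend on Sections~\ref{sec:fairlet}--\ref{sec:val}.

Those sections recover the other two approximation guarantees of~\cite{fhc}.
For value, we show that the required fairlets can be obtained by shuffling each
color class at random, without looking at the distances. We do not revisit the
hardness result or the experiments of~\cite{fhc}, nor its densest-cut variant
for value, which has a weaker ratio.

\para{Related work}
Dasgupta~\cite{dasgupta} introduced cost, which without fairness has a
polynomial time $O(\sqrt{\log n})$-approximation~\cite{cc,ckmm}. Moseley and
Wang~\cite{mw} introduced revenue and Cohen-Addad et al.~\cite{ckmm} introduced
value, and each analyzed average-linkage. Fairlets are due to Chierichetti et
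al.~\cite{fairlets}, and the constraint we use is that of Ahmadian et
al.~\cite{overrep}.

After~\cite{fhc}, Knittel et al.\ obtained ratios
$O(n^{\delta}\,\mathrm{polylog}\,n)$~\cite{knittel1} and
$\mathrm{polylog}\,n$~\cite{knittel2} for cost. Their clusters are only
approximately balanced, so these results do not imply the theorem
of~\cite{fhc}. We know of no other proof for exact balance.

Several of our ingredients are borrowed. Starting from an unfair tree and
merging clusters with opposite color excesses is the plan of~\cite{fhc}.
Repairing the tree from the top down, with a guarantee for each pair of points,
appears in~\cite{knittel1,knittel2}. Our pigeonhole lemma is the classical bound
on minimal zero-sum sequences of integers, due to Lambert~\cite{lambert}, with
the standard partial-sums proof (see Plagne and Tringali~\cite{pt}). What we add
is the recursion that applies this bound at every scale of the tree. For revenue
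and value, the analysis of average-linkage follows~\cite{mw}, and the
deterministic local search is a streamlined form of the one in~\cite{fhc}.

\section{Formulation}

\subsection{Objectives for hierarchical clustering}

Let $V$ be a set of $n\ge2$ points with symmetric nonnegative similarities $s$
or distances $d$, taken to be zero on the diagonal. Sums over pairs are over
unordered pairs of distinct points. For $w\in\{s,d\}$, let $w(A)$ be the sum of
$w$ over the pairs in $A$, and let $w(A,B)=\sum_{a\in A,b\in B}w(a,b)$.

A \emph{hierarchical clustering} is a rooted tree $T$ with leaf set $V$ in which
every internal node has at least two children. We identify a node with its
\emph{cluster}, the set of leaves below it, and write $T(u,v)$ for the smallest
cluster containing $u$ and $v$.

\begin{definition}[Revenue, value, cost]
\begin{gather*}
\rev(T)=\sum_{\{u,v\}}s(u,v)\big(n-|T(u,v)|\big),\qquad
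\val(T)=\sum_{\{u,v\}}d(u,v)\,|T(u,v)|,\\
\cost(T)=\sum_{\{u,v\}}s(u,v)\,|T(u,v)|.
\end{gather*}
\end{definition}

Revenue and value are maximized, and every tree has $\rev(T)\le n\,s(V)$ and
$\val(T)\le n\,d(V)$. Cost is minimized, and $\Topt$ denotes a cheapest tree,
fair or not.

\subsection{Notions of fairness}

Every point has a color, and we are given a cap $\alpha$.

\begin{definition}[Fairness]
A set $A$ is \emph{fair} if it has at most $\alpha|A|$ points of each color. A
tree is \emph{fair} if all of its non-leaf clusters are fair.
\end{definition}

A disjoint union of fair sets is fair, and we assume that $V$ is fair. As
in~\cite{fhc}, revenue and value are treated for any number of colors, and cost
is treated for two colors with $\alpha=1/2$.

\section{Fairlet decomposition}\label{sec:fairlet}

A \emph{fairlet decomposition} is a partition $\cy=\{Y_1,Y_2,\dots\}$ of $V$
into fair sets, called fairlets; we will not need them to be minimal. Let $m_f$
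be the largest fairlet size and $Y(u)$ the fairlet containing $u$. A pair
$\{u,v\}$ is \emph{crossing} if $Y(u)\ne Y(v)$.

As in~\cite{fhc}, the guarantees are stated in terms of an initial
decomposition, which can be chosen from the colors alone. For example, if
$1/\alpha$ is an integer, sort the points by color and deal them cyclically into
$\lfloor\alpha n\rfloor$ sets~\cite{fhc}. No set repeats a color, and each has
at least $1/\alpha$ and fewer than $2/\alpha$ points.

To run \emph{average-linkage on $\cy$}, start with the fairlets as clusters and
repeatedly merge the two clusters $A,B$ for which $w(A,B)/(|A||B|)$ is largest
(if $w=s$) or smallest (if $w=d$). This gives a fair tree $T$ in $O(n^3)$ time.
Define
\[
R_w=\sum_{\{u,v\}\text{ crossing}}w(u,v)\big(n-|T(u,v)|\big),\qquad
W_w=\sum_{\{u,v\}\text{ crossing}}w(u,v)\big(n-|Y(u)|-|Y(v)|\big).
\]

\begin{lem}\label{lem:link}
For similarities, $R_s\ge W_s/3$. For distances, $R_d\le W_d/3$.
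\end{lem}

The proof is a count of triples, given in Appendix~\ref{app:link}.

\section{Optimizing revenue with fairness}\label{sec:rev}

For revenue, any decomposition with small fairlets will do.

\begin{theorem}\label{thm:rev}
Average-linkage on $\cy$ is a fair $\frac13(1-2m_f/n)$-approximation for
revenue.
\end{theorem}

\begin{proof}
The crossing pairs earn $R_s\ge W_s/3$, which is at least $\frac13(n-2m_f)$
times their total similarity. Any other pair earns at least $(n-m_f)s(u,v)$.
Hence $\rev(T)\ge\frac13(n-2m_f)s(V)$.
\end{proof}

The same proof gives the black-box version in~\cite{fhc}. If a tree on the
fairlets earns from the crossing pairs at least $\beta(n-2m_f)$ times their
total similarity, where $\beta\le1$, then it is a
$\beta(1-2m_f/n)$-approximation.

\section{Optimizing value with fairness}\label{sec:val}

For value, the fairlets must contain only a small part of the total distance.
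Let $n_i$ be the number of points of color $i$ and $r_{i,k}$ the number of them
in $Y_k$. Put
\[
\phi(\cy)=\sum_k d(Y_k),\qquad \rho=\max_{i,k}\frac{r_{i,k}}{n_i}.
\]
Permuting points of the same color preserves fairness and does not change
$\rho$.

\begin{theorem}\label{thm:val}
Given a fairlet decomposition and $\epsilon\in(0,1)$, one can deterministically
find a fair $\frac23\big(1-(1+\epsilon)\rho\big)$-approximation for value in
time $O(n^3\log(n/\epsilon))$.
\end{theorem}

If the fairlets have bounded size and every color class grows with $n$, then
$\rho\to0$ and the ratio is $\frac23(1-o(1))$, as in~\cite{fhc}.

\begin{lem}\label{lem:shuffle}
Start from any fairlet decomposition.
\begin{enumerate}
\item[(a)] Permuting each color class independently and uniformly at random
gives $\E\,\phi\le\rho\,d(V)$.
\item[(b)] Local search by swaps of points of equal color reaches
$\phi\le(1+\epsilon)\rho\,d(V)$ in time $O(n^3\log(n/\epsilon))$.
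\end{enumerate}
\end{lem}

\begin{proof}[Proof of (a)]
Fix $u\ne v$, let $i$ be the color of $v$, and condition on $u$ landing in
$Y_k$. Then $v$ lands there with probability $r_{i,k}/n_i$ if the two colors
differ, and $(r_{i,k}-1)/(n_i-1)$ if they agree. Both are at most $\rho$.
\end{proof}

Part (a) already suffices for a randomized algorithm. Random fairlets serve as
the starting point of the experiments in~\cite{fhc}, but are not analyzed there.
Part (b), which makes the algorithm deterministic, is proved in
Appendix~\ref{app:swap}.

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Apply Lemma~\ref{lem:shuffle}(b) and run average-linkage. Let $D=d(V)-\phi$ be
the total distance of the crossing pairs. As $W_d\le nD$,
Lemma~\ref{lem:link} gives
\[
\val(T)\ge nD-R_d\ge\tfrac23\,nD\ge\tfrac23\big(1-(1+\epsilon)\rho\big)\,n\,d(V).
\qedhere
\]
\end{proof}

Here too the black-box version is immediate: a tree on the fairlets that earns
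$\beta nD$ from the crossing pairs is a $\beta(1-\phi/d(V))$-approximation.

\section{Optimizing cost with fairness}\label{sec:cost}

In this section the points are red or blue and $\alpha=1/2$. The \emph{excess}
$\ex(A)$ of a set is its number of red points minus its number of blue points.
Thus $A$ is fair exactly when $\ex(A)=0$.

\begin{theorem}\label{thm:cost}
Given any tree $T$ on a fair set of $n$ points, one can build in $O(n^2)$ time a
fair binary tree $T'$ such that
\begin{equation}\label{eq:pair}
|T'(u,v)|\le 2\,|T(u,v)|^2\qquad\text{for all }u\ne v.
\end{equation}
Moreover, $\cost(T')\le\sqrt{2n}\,\cost(T)$ for every similarity function.
\end{theorem}

The cost theorem of~\cite[Section~6]{fhc} is the following consequence. There,
$\gamma_t$ is the ratio of a minimum bisection algorithm and $t,\ell$ must
satisfy two side conditions. We need neither the algorithm nor the conditions.

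\begin{cor}\label{cor:cost}
Given a $\beta$-approximation for cost, one can find a fair tree of cost at most
$\sqrt{2n}\,\beta\,\cost(\Topt)$. In particular, for all $t,\ell,\gamma_t\ge1$,
its cost is at most
\[
\Big(\frac nt+t\ell+\frac{n\ell\gamma_t}{t}+\frac{nt\gamma_t}{\ell^2}\Big)\,
\beta\,\cost(\Topt).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cost} to the $\beta$-approximate tree, and note that
$n/t+t\ell\ge2\sqrt{n\ell}\ge\sqrt{2n}$.
\end{proof}

With $\beta=O(\sqrt{\log n})$~\cite{cc,ckmm}, this is a fair
$O(\sqrt{n\log n})$-approximation in polynomial time. The proof of
Theorem~\ref{thm:cost} uses a single lemma.

\begin{lem}[cf.~\cite{lambert,pt}]\label{lem:zero}
Let $m\ge1$ be an integer. Any list of $k>2m$ integers in $[-m,m]$ with sum zero
can be divided, in $O(k)$ time, into two nonempty lists with sum zero.
\end{lem}

\begin{proof}
Order the terms greedily: take a negative term when the running sum is positive,
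and a nonnegative term otherwise. Such a term is always available, because the
unused terms add up to minus the running sum. The running sums
$\sigma_0=0,\sigma_1,\dots,\sigma_{k-1}$ then stay in $\{-m+1,\dots,m\}$, a set
of $2m<k$ values. So $\sigma_a=\sigma_b$ for some $0\le a<b\le k-1$. The terms
in positions $a+1,\dots,b$ form one list, and the remaining terms form the
other.
\end{proof}

\para{The algorithm}
The procedure $\Build(\cf)$ takes a nonempty family $\cf$ of disjoint clusters
of $T$ whose union $U$ is fair, and returns a tree on $U$. Let $m$ be the size
of a largest member of $\cf$.
\begin{enumerate}
\item If $|\cf|>2m$, apply Lemma~\ref{lem:zero} to the excesses of the members
to divide $\cf$ into nonempty families $\cf_1,\cf_2$ with fair unions. Return
the tree with root $U$ and subtrees $\Build(\cf_1)$ and $\Build(\cf_2)$.
\item Otherwise, if $m>1$, replace a largest member of $\cf$ by its children in
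$T$, and return $\Build$ of the new family.
\item Otherwise $\cf$ consists of at most two singletons, so $U$ is a red--blue
pair. Return the tree with these two leaves.
\end{enumerate}
The output is $T'=\Build(\{V\})$.

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Step~1 occurs fewer than $n$ times, since it refines a partition of $V$. Step~2
occurs at most once for each internal node of $T$. Once the sizes and excesses
of the clusters of $T$ are tabulated, each step takes $O(n)$ time, for a total
of $O(n^2)$. The non-leaf clusters of $T'$ are exactly the unions $U$ of the
calls, so $T'$ is fair.

Fix $u\ne v$ and let $C=T(u,v)$. Starting from $V$, follow the member of $\cf$
that contains $C$. Step~1 passes it whole to one of the two calls. Step~2 either
leaves it alone or replaces it by its children, and one of those contains $C$
unless the member is $C$ itself. Step~3 cannot occur while it is present. Hence
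some call replaces $C$ in Step~2. In that call $m=|C|$ and $|\cf|\le2m$, so
$|U|\le2|C|^2$. Since $U$ is a cluster of $T'$ containing $u$ and $v$, this
proves~\eqref{eq:pair}.

Finally, $|T'(u,v)|$ is at most both $n$ and $2|C|^2$, so it is at most their
geometric mean $\sqrt{2n}\,|C|$. Multiply by $s(u,v)$ and sum over all pairs.
\end{proof}

This completes the proof of the main theorem. Separately, we show in
Appendix~\ref{app:lower} that the exponent $1/2$ cannot be lowered.

\begin{prop}\label{prop:lower}
For infinitely many $n$ there is an instance on which every fair tree has cost
$\Omega(\sqrt n/\log n)\cdot\cost(\Topt)$.
\end{prop}

\section{Conclusions}

The fair cost theorem of~\cite{fhc} follows from a zero-sum bound applied along
the tree. The same argument places the worst-case price of exact balance between
$\Omega(\sqrt n/\log n)$ and $\sqrt{2n}$. In particular, guarantees like those
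of~\cite{knittel1,knittel2}, which compare with the unfair optimum, must relax
the constraint.

Two questions remain. Can the logarithmic gap be closed? Can one do better than
$\sqrt n$ when comparing with the best \emph{fair} tree?

\begin{thebibliography}{99}

\bibitem{fhc}
S.~Ahmadian, A.~Epasto, M.~Knittel, R.~Kumar, M.~Mahdian, B.~Moseley, P.~Pham,
S.~Vassilvitskii, and Y.~Wang.
Fair hierarchical clustering. In \emph{NeurIPS}, 2020. arXiv:2006.10221.

\bibitem{overrep}
S.~Ahmadian, A.~Epasto, R.~Kumar, and M.~Mahdian.
Clustering without over-representation. In \emph{KDD}, 2019.

\bibitem{cc}
M.~Charikar and V.~Chatziafratis.
Approximate hierarchical clustering via sparsest cut and spreading metrics.
In \emph{SODA}, 2017.

\bibitem{fairlets}
F.~Chierichetti, R.~Kumar, S.~Lattanzi, and S.~Vassilvitskii.
Fair clustering through fairlets. In \emph{NIPS}, 2017.

\bibitem{ckmm}
V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn, and C.~Mathieu.
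Hierarchical clustering: Objective functions and algorithms.
In \emph{SODA}, 2018.

\bibitem{dasgupta}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{STOC}, 2016.

\bibitem{knittel1}
M.~Knittel, M.~Springer, J.~P. Dickerson, and M.~Hajiaghayi.
Generalized reductions: Making any hierarchical clustering fair and balanced
with low cost. In \emph{ICML}, 2023. arXiv:2205.14198.

\bibitem{knittel2}
M.~Knittel, M.~Springer, J.~P. Dickerson, and M.~Hajiaghayi.
Fair, polylog-approximate low-cost hierarchical clustering.
In \emph{NeurIPS}, 2023. arXiv:2311.12501.

\bibitem{lambert}
J.-L. Lambert.
Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une
\'equation diophantienne lin\'eaire.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 305:39--40, 1987.

\bibitem{mw}
B.~Moseley and J.~Wang.
Approximation bounds for hierarchical clustering: Average linkage, bisecting
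$k$-means, and local search. In \emph{NIPS}, 2017.

\bibitem{pt}
A.~Plagne and S.~Tringali.
The Davenport constant of a box. \emph{Acta Arithmetica}, 171, 2015.
arXiv:1405.4363.

\end{thebibliography}

\appendix
\section*{Appendix}

Nothing below is used in the proof of Theorem~\ref{thm:cost} or
Corollary~\ref{cor:cost}.

\section{Average-linkage on fairlets}\label{app:link}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
For each merge of clusters $A,B$ and each other cluster $C$ present at that
time, consider
\begin{equation}\label{eq:three}
|C|\,w(A,B)+|B|\,w(A,C)+|A|\,w(B,C).
\end{equation}
The three terms are $|A||B||C|$ times the three average weights between these
clusters. By the merging rule, the first term is at least a third
of~\eqref{eq:three} when $w=s$, and at most a third when $w=d$.

Now sum over all merges and all $C$. The first terms add up to $R_w$, since a
crossing pair is joined in exactly one merge, at which the other clusters hold
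$n-|T(u,v)|$ points. The whole of~\eqref{eq:three} is the sum of
$w(\{a,b,c\})$ over $a\in A$, $b\in B$, $c\in C$. A triple of points from three
different fairlets is counted exactly once, at the first merge that joins two of
them, and no other triple is counted. A crossing pair lies in
$n-|Y(u)|-|Y(v)|$ such triples, so the total is $W_w$.
\end{proof}

\section{Fairlets by local search}\label{app:swap}

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}(b)]
While $\phi>(1+\epsilon)\rho\,d(V)$, perform the swap of two points of equal
color that lowers $\phi$ most. After tabulating $d(u,Y)$ for all $u$ and $Y$,
each candidate is evaluated in constant time, so a round takes $O(n^2)$ time.

As in~\cite{fhc}, swapping $u$ and $v$ changes $\phi$ by at most
\[
d(u,Y(v))+d(v,Y(u))-d(u,Y(u))-d(v,Y(v)).
\]
Indeed, the change is this quantity minus $2d(u,v)$ if $Y(u)\ne Y(v)$, and both
are zero otherwise. Pick $u$ uniformly from $V$ and $v$ uniformly from the color
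class of $u$, so that $(u,v)$ and $(v,u)$ have the same distribution. We have
$\E\,d(u,Y(u))=2\phi/n$. Given $u$, any fixed point lies in $Y(v)$ with
probability at most $\rho$, so $\E\,d(u,Y(v))\le2\rho\,d(V)/n$. The expected
change is therefore at most $-\frac4n g$, where $g=\phi-\rho\,d(V)$.

So each round replaces $g>0$ by at most $(1-4/n)g$. Initially $g\le d(V)$, and
$\rho\ge1/n$. Within $\lceil\frac n4\ln(n/\epsilon)\rceil$ rounds we thus reach
$g\le\epsilon\rho\,d(V)$, and the search stops.
\end{proof}

\section{A lower bound for fair cost}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k\ge2$. Take one \emph{heavy} path on $k$ blue points, whose edges have
similarity $k$. Add $k$ \emph{light} paths on $2k+1$ points each, colored
alternately with both ends red, whose edges have similarity $1$. All other
similarities are zero. Then $n=2k(k+1)$ and the total excess is zero.

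Recursively halving a path with $p$ points and edge similarity $w$ costs at most
$wp\lceil\log_2p\rceil$. Doing this on each path shows that
$\cost(\Topt)=O(n\log n)$.

Now consider a fair tree. If the smallest cluster containing the heavy path has
more than $n/2$ points, then some heavy edge joins two of its children and costs
more than $kn/2$. Otherwise, let $S$ be the largest cluster that contains the
heavy path and has at most $n/2$ points. Every edge leaving $S$ costs more than
$n/2$.

Since $S$ is fair, its light points have total excess $k$. They form maximal
subpaths of excess at most $1$ each, so there are at least $k$ of these
subpaths. At most $(n/2-k)/(2k+1)<k/2$ of them are entire light paths, and each
of the others has its own edge leaving $S$. In both cases the tree costs at
least $kn/4$, and $k=\Theta(\sqrt n)$.
\end{proof}

\end{document}
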